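\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bS}{\mathbb S}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}\newcommand{\fd}{\mathfrak d}
\newcommand{\fA}{\mathfrak A}\newcommand{\fC}{\mathfrak C}\newcommand{\fD}{\mathfrak D}
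\newcommand{\f}{\mathtt f}\newcommand{\tp}{{}^{\mathrm t}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Wh}{Wh}

\title{Non-ordinary $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a totally real field, we construct cyclotomic $p$-adic $L$-functions for the degree eight $L$-function of $\GSp(4)\times\GL(2)$ in the middle range of weights, with no hypothesis at $p$. There is one for each half-dimensional subrepresentation of the Weil--Deligne representation at $p$. It interpolates all the critical values and has the order of growth predicted by Panchishkin.
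\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $r$, and let $\Pi$ and $\pi$ be cuspidal automorphic representations of $\GSp(4,\bA_F)$ and $\GL(2,\bA_F)$ with central characters $\omega_\Pi,\omega_\pi$ of finite order. Fix any prime $p$ and an isomorphism $\bC\cong\bar\bQ_p$. For $F=\bQ$, $p$ odd and $\Pi,\pi$ ordinary at $p$, Liu \cite{Liu1} interpolated the critical values of $L(s,\Pi\times\pi\times\chi)$ by a $p$-adic measure. This paper removes these three restrictions. We assume only the following.

\begin{enumerate}[label=(A\arabic*)]
\item At each real place $\tau$, $\Pi_\tau$ and $\pi_\tau$ are holomorphic discrete series of weights $(l_1,l_2)$, $l_1\geq l_2$, and $l$. The weights may depend on $\tau$, but the parities of $l_1+l_2$ and of $l$ do not, and
\[
t:=\min_\tau\min\{-l_1+l_2+l,\ l_1+l_2-l\}\geq3 .
\]
\item $\Pi$ is of general or Yoshida type. That is, its local parameters \cite{GT} are, at all places, those of a cuspidal representation of $\GL(4,\bA_F)$, or of an isobaric sum of two cuspidal representations of $\GL(2,\bA_F)$ with central character $\omega_\Pi$.
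\end{enumerate}
By Arthur's classification \cite{GeeT}, (A2) holds when $\Pi$ is tempered, as is assumed in \cite{Liu1}.

Put $n=t-2$ and $\kappa=\sum_\tau(l_1+l_2+l-4)$. The critical points are $s_j=2-\frac t2+j$, $0\leq j<n$. We extend a finite order character $\chi$ of $\bZ_p^\times$ to a finite order Hecke character of $\bQ$ unramified outside $p\infty$, and put
\[
L^{(p)}(s,\chi)=\prod_{v\nmid p}L_v(s,\Pi\times\pi\times\chi\circ\Nm),\qquad \Nm=\Nm_{F/\bQ}.
\]
The product includes the ramified places and the archimedean factors
\[
L_\tau(s)=\Gamma_\bC\big(s+\tfrac{l_1+l_2+l}2-2\big)\Gamma_\bC\big(s+\tfrac{l_1+l_2-l}2-1\big)\Gamma_\bC\big(s+\tfrac{-l_1+l_2+l}2-1\big)\Gamma_\bC\big(s+\tfrac{l_1-l_2+l}2\big).
\]
For $\fp\mid p$, let $V_{1,\fp},V_{2,\fp}$ be the Weil--Deligne representations of $\Pi_\fp,\pi_\fp$, and let
$\cV=\bigoplus_{\fp}\Ind_{F_\fp}^{\bQ_p}(V_{1,\fp}\otimes V_{2,\fp})$, of dimension $8r$. For a subrepresentation $\cD\subset\cV$ of dimension $4r$, define
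\[
h(\cD)=\val_p\big((\det\cD)(p)\big)+\kappa,\qquad E_p(s,\cD,\chi)=\gamma(s,\cD\otimes\chi_p,\psi_p)^{-1}.
\]
The number $h(\cD)\geq0$ is the sum of the Newton slopes of $\cD$ minus the sum of the $4r$ smallest Hodge slopes. The product $E_p(s,\cD,\chi)L^{(p)}(s,\chi)$ is a Laurent polynomial in $p^{-s}$ times the complete $L$-function, so it is entire. A $\bC_p$-valued locally analytic distribution $\mu$ on $\bZ_p^\times$ has \emph{order $h$} if there is a constant $C$ with
\begin{equation}\label{eq:order}
\Big|\int_{a+p^m\bZ_p}(x-a)^i\,d\mu\Big|_p\leq Cp^{m(h-i)}\qquad(a\in\bZ_p^\times,\ m\geq1,\ i\geq0).
\end{equation}

\begin{thm}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}[leftmargin=2em,label=(\roman*)]
\item For every subrepresentation $\cD\subset\cV$ of dimension $4r$, there is a distribution $\cL_\cD$ of order $h(\cD)$ on $\bZ_p^\times$ such that
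\begin{equation}\label{eq:interp}
\int_{\bZ_p^\times}\chi(x)x^j\,d\cL_\cD=E_p(s,\cD,\chi)\,L^{(p)}(s,\chi)\Big|_{s=s_j}
\end{equation}
for all finite order characters $\chi$ and all $0\leq j<n$. It is unique if $h(\cD)<n$, and it is a measure if $h(\cD)=0$.
\item Whether or not such a $\cD$ exists, there is a constant $C$ such that for all $m\geq1$, $a\in\bZ_p^\times$ and $0\leq i<n$,
\[
\Big|\,p^{m\kappa}\sum_{j=0}^i\binom ij(-a)^{i-j}\sum_{\operatorname{cond}\chi=p^m}\chi(a)^{-1}\frac{L^{(p)}(s_j,\chi)}{\varepsilon(s_j,\chi_p,\psi_p)^{4r}}\Big|_p\leq Cp^{-m(i+1)}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) gives the interpolation formula and the growth conjectured by Coates and Perrin-Riou \cite{CPR} for $h=0$ and by Panchishkin \cite{Pan1} for $h>0$. (On the critical points, the modified Euler factor at $\tau$ is a constant multiple of $L_\tau$.)

For example, let $F=\bQ$ and let $\Pi_p,\pi_p$ be unramified, with classically normalized Hecke roots $\alpha_1,\dots,\alpha_4$, where $\alpha_1\alpha_4=\alpha_2\alpha_3$, and $a_1,a_2$. If the products $\alpha_ia_k$ are distinct, there are $70$ choices of $\cD$. The one corresponding to $\alpha_1a_1,\alpha_1a_2,\alpha_2a_1,\alpha_3a_1$ has $h(\cD)=2\val_p(\alpha_1a_1)$. Thus even for a measure, $\Pi$ need only be ordinary for the Siegel parabolic.
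\end{rmk}

\begin{rmk}
The closest earlier results are all over $\bQ$. Liu \cite{Liu2} extends \cite{Liu1} to Hida families, and determines the archimedean integrals left open in \cite{Liu1} by comparing $p$-adic $L$-functions. Both papers assume ordinarity for the Borel subgroup and omit the bad Euler factors. In the same range of weights, Loeffler and Rivero \cite{LoRi} treat Coleman families, but only along one edge of the critical range and without the cyclotomic variable. Graham and Rockwood \cite{GR}, extending \cite{LPSZ}, construct finite slope $p$-adic $L$-functions in the disjoint range $l\leq l_1-l_2+1$.
\end{rmk}

\begin{rmk}
Since $\bC$ is identified with $\bar\bQ_p$, the theorem remains true after dividing by any period, such as the product of Petersson norms in \cite{Liu1}. The algebraicity of the quotient is a separate question, which we neither use nor prove. When $h(\cD)\geq n$, no distribution of order $h(\cD)$ is characterized by \eqref{eq:interp}. The content of (i) is then the system of congruences \eqref{eq:order} for $i<n$. We do not single out a preferred distribution in that case, and we do not vary $\Pi$ and $\pi$ in families.
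\end{rmk}

From \cite{Liu1} we take the integral on $\GU(3,3)$, the differential operators, the big-cell sections, and the use of the Godement--Jacquet functional equation at $p$. We bound an Eisenstein distribution by lowering its level with $U_p$, which is the method of Panchishkin \cite{Pan2}, applied to triple products by B\"ocherer and Panchishkin \cite{BP}. The new points are the following.
\begin{itemize}[leftmargin=2em]
\item For highly ramified $\chi$, we compute the zeta integral at $p$ for arbitrary $\Pi_\fp,\pi_\fp$. This gives (ii), and it gives (i) whenever $h(\cD)\geq n$, even if $\cD$ does not come from a $U_p$-eigenvector.
\item We show that every $\cD$ with $h(\cD)<n$ comes from an eigenvector of the Siegel $U_p$-operator. For such vectors we compute the zeta integral for all $\chi$, by a uniqueness argument that needs no condition on Bessel models.
\item A single family of archimedean sections serves all the critical points. We compute its zeta integral up to a rational function, which the functional equation forces to be constant.
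\end{itemize}

\medskip
\noindent{\bf Notation.} Put $\omega=\omega_\Pi\omega_\pi$ and $\bA=\bA_F$. Let $\psi$ be the additive character of $\bA_\bQ/\bQ$ with $\psi_\infty(x)=e^{2\pi ix}$, composed with the trace on extensions. We usually omit it from $\gamma$-factors. Uniformizers correspond to geometric Frobenius elements. We write $|\cdot|_p$ for the $p$-adic absolute value on $\bC$, and $|\cdot|$ for local and idelic moduli. For a rational prime $\ell$, the subscript $\ell$ denotes a product over $v\mid\ell$. The symbol $\doteq$ means equality up to a nonzero constant independent of $s$ and $\chi$. Put $(x)_k=\Gamma(x+k)/\Gamma(x)$ and $\Gamma_3(x)=\Gamma(x)\Gamma(x-1)\Gamma(x-2)$.

By (A1), (A2) and \cite{BLGGT,Car1,Car2}, $\Pi$ and $\pi$ are tempered at all finite places. Moreover $V_{1,\fp}$ and $V_{2,\fp}$ are, up to a twist and Frobenius semisimplification, the Weil--Deligne representations of de Rham Galois representations. When centered at $0$, their $\tau$-labelled Hodge--Tate weights are
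\begin{equation}\label{eq:HT}
\pm\tfrac{l_1+l_2-3}2,\ \pm\tfrac{l_1-l_2+1}2\qquad\text{and}\qquad\pm\tfrac{l-1}2 .
\end{equation}

\section{Furusawa's integral and the local zeta integrals}

\subsection{The integral representation}
Let $d\in\cO_F$ be totally positive, let $\cK=F(\delta)$ with $\delta^2=-d$, and let $\eta_\cK$ be the associated quadratic character. Let $G=\GU(3,3)$, with Siegel parabolic $Q$, and let $J$ be the space of Hermitian $3\times3$ matrices. Write $X^*=\tp\bar X$ and
\[
n(X)=\begin{bmatrix}1&X\\&1\end{bmatrix},\quad\bar n(X)=\begin{bmatrix}1\\X&1\end{bmatrix},\quad w=\begin{bmatrix}&-1\\1\end{bmatrix},\quad\lambda(y)=\begin{bmatrix}y\\&1\end{bmatrix}.
\]
We use the same symbols in $\GSp(4)$ and $\GL(2)$. Embed $H=\GSp(4)\times_{\GL(1)}\GU(1,1)$ in $G$ using the coordinates $1,2,4,5$ and $3,6$. Then $H\cap Q=MN$, where $M$ is block diagonal, $N=n(J_0)$, and $J_0$ consists of the $\diag(X_1,X_2)$ with $X_1\in\Sym_2$ and $X_2\in\Sym_1$. Let $J_1$ be the orthogonal complement of $J_0$ for the trace form, and write $\beta=\beta^0+\beta^1$ accordingly. Put
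\[
\mathbf v=\tp(1,\delta,1),\qquad\beta_0=\mathbf v\mathbf v^*,\qquad\bS=\diag(1,d),\qquad\gamma_0=\bar n(\beta_0)\,n(\diag(0,0,-1)),
\]
so that $\beta_0^0=\diag(\bS,1)$. For $g\in\GL(2)$, put $\hat g=\diag(g,\det g\cdot\tp g^{-1})\in\GSp(4)$. For $z\in\cK^\times$, define $\imath(z)\in\GL(2,F)$ by $(1,-\delta)\imath(z)=z(1,-\delta)$. Let $T\subset M$ be the torus of the pairs $(\widehat{\imath(z)},z1_2)$, and let $H_0=T\cdot\{n(X)\in N:\tr\beta_0X=0\}$.

Let $\Lambda,\Upsilon$ be unitary Hecke characters of $\cK$ extending $\omega_\Pi,\omega_\pi$, and put $\Xi(z)=(\Lambda\Upsilon)(\bar z)^{-1}$. Extend the forms in $\pi$ to $\GU(1,1)$ with central character $\Upsilon$. For $\varphi\in\Pi$ and $\varphi'\in\pi$, let $B$ and $W$ be the Bessel and Whittaker functions, with the conventions
\[
B(\widehat{\imath(z)}n(X_1)h_1)=\Lambda(z)\psi(-\tr\bS X_1)B(h_1),\qquad W(n(X_2)h_2)=\psi(-X_2)W(h_2).
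\]
Define functions on $H(\bA)$ by
\[
\Psi(h_1,h_2)=\varphi(h_1)\varphi'(h_2)\Xi(\det h_2)^{-1},\qquad\cW(h_1,h_2)=B(h_1)W(h_2)\Xi(\det h_2)^{-1}.
\]
We always take $\varphi,\varphi'$ to be pure tensors in the antiholomorphic lowest $K$-types. We assume that the Bessel period does not vanish identically on such $\varphi$; see \S\ref{sec:setup}. By the uniqueness of local models \cite{RS2}, $\cW=\prod_v\cW_v$. (The uniqueness needed at real places is contained in the proof of Proposition~\ref{prop:arch}.)

Let $\rho$ be the product of $|\cdot|^s$ and a finite order Hecke character of $F$. Let $I(\rho)$ be the space of smooth functions on $G(\bA)$ with $\f(qg)=\Theta_\rho(q)\f(g)$, where
\[
\Theta_\rho\begin{bmatrix}\fA&*\\&\fD\end{bmatrix}=\Xi(\det\fD)\cdot(\rho|\cdot|)(\det\fA/\det\fD).
\]
Put $L_v(\rho)=L_v(0,\Pi\times\pi\times\rho)$ and $d_v(\rho)=\prod_{i=0}^2L_v(i,\rho^2\omega\eta_\cK^i)$. Let $S$ consist of the places above $\infty$ and above a sufficiently large finite set of primes, including $p$. For $\f=\bigotimes_{v\in S}\f_v$, let $E^*(\f)$ be $\prod_{v\notin S}d_v(\rho)$ times the Siegel Eisenstein series of $\f\otimes\bigotimes_{v\notin S}\f_v^{\rm sph}$. Let $\langle\ ,\ \rangle$ be the bilinear pairing given by integration over $\bA^\times H(F)\backslash H(\bA)$.

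\begin{thm}[Furusawa, Garrett]\label{thm:Fur}
If all the data are unramified outside $S$, then for $\mathrm{Re}(s)\gg0$,
\[
\langle E^*(\f),\Psi\rangle\doteq L^S(\rho)\prod_{v\in S}Z_v(\f_v,\cW_v),\qquad Z_v(\f_v,\cW_v)=\int_{H_0(F_v)\backslash H(F_v)}\f_v(\gamma_0h)\cW_v(h)\,dh,
\]
and the integrals converge absolutely.
\end{thm}

This is the combination of \cite{Fur} and \cite{Gar} explained in \cite[Theorem~2.1.1]{Liu1}. The argument there is written for $\bQ$ and applies unchanged to $F$. Its $s$ and $\chi$ are our $s-\frac12$ and $\chi\omega$, and we have changed the representative of the open $H$-orbit on $Q\backslash G$. Indeed $Q\gamma_0$ is the Lagrangian spanned by $(\mathbf v^*,0)$ and the $(0,u)$ with $u\mathbf v=0$. Its stabilizer is $H_0\lambda(\GL(1))$, and $\lambda(F^\times)$ is unfolded by the Fourier expansion along $N$. The factor $i=0$ of $d_v(\rho)$ comes from Furusawa's unramified computation, and the other two come from the doubling integral. Since $\lambda(y)$ has determinant $y$ on this Lagrangian,
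\begin{equation}\label{eq:lambda}
\f(\gamma_0\lambda(y)g)=(\Xi\rho|\cdot|)(y)\,\f(\gamma_0g).
\end{equation}

\subsection{The archimedean zeta integrals}\label{sec:arch}
Fix a real place $\tau$ and put $\alpha=s+1+\frac t2$, $\alpha'=\alpha-t$. Write $\Xi_\tau(z)=(z/|z|)^{t'}$, where $t'\equiv t\bmod2$. The section of scalar weight $t$ is given on $\mathrm U(3,3)$ by
\[
\f^t(s)\Big(g=\begin{bmatrix}*&*\\\fC&\fD\end{bmatrix}\Big)=(\det g)^{\frac{t+t'}2}\det(\fC i+\fD)^{-t}\,|\det(\fC i+\fD)|^{-2\alpha'},
\]
with the usual absolute value on $\bC$. We normalize it as
\[
\f^*(s)=(4d)^{\alpha-3}\pi^{-3\alpha}\Gamma_3(\alpha)\,\f^t(s).
\]

Let $A\in\GL(2,\bR)^+\times\bR_{>0}$ be block diagonal, and put $m(A)=\diag(A,\tp A^{-1})$, $Y=A\tp A$ and $Z=X+iY$. A function $\phi$ of scalar weight $t$ corresponds to a function $\boldsymbol\phi(Z,Z^*)$ on the Hermitian half space, with $\phi(n(X)m(A))=(\det A)^t\boldsymbol\phi(Z,Z^*)$. At the origin of the bounded realization, the weight raising operators in $\Sym(\fp^+)$ are the holomorphic differential operators with constant coefficients. We identify them with polynomials $P(\beta)$ in a $3\times3$ matrix, by $P(\partial_\zeta)e^{\tr\beta\zeta}=P(\beta)e^{\tr\beta\zeta}$. With $P^A(\beta)=P(\tp A\beta A)$, the Cayley transform gives
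\begin{equation}\label{eq:MS}
(P\phi)(n(X)m(A))=(\det A)^tP^A(\partial_\zeta)\Big[\det(1-Y^{-1}\zeta)^{-t}\boldsymbol\phi\big(Z+2i\zeta(1-Y^{-1}\zeta)^{-1},Z^*\big)\Big]_{\zeta=0}.
\end{equation}
The substitution in $\boldsymbol\phi$ replaces $Y$ by $Y(1-Y^{-1}\zeta)^{-1}$.

Put $a=\frac{-l_1+l_2+l-t}2$, $b=\frac{l_1+l_2-l-t}2$, $c=l_1-l_2$ and $k_0=2a+b+c$, so that $l_1+l_2+l=3t+2k_0$. Following \cite[\S3.3.1]{Liu1}, let $\cP_\tau$ be the span of the polynomials
\[
(\beta_{12}-\beta_{21})^b(\beta_{13}\beta_{32}-\beta_{23}\beta_{31})^a(u_1\beta_{13}+u_2\beta_{23})^{c_1}(u_1\beta_{31}+u_2\beta_{32})^{c_2},\qquad u_1,u_2\in\bC.
\]
They have degree $k_0$ and depend only on $\beta^1$. Here $c_1,c_2\geq0$ satisfy $c_1+c_2=c$ and are chosen so that the center $\mathrm U(1)$ of $\mathrm U(1,1)$ acts on $\cP_\tau$ by $\Lambda_\tau$. This is possible because $\Lambda_\tau$ occurs in the restriction of $\Sym^c$ to $\mathrm{SO}(2)$, by the nonvanishing of the Bessel period. Then $\cP_\tau\f^t$ has weight $(l_1,l_2;l)$ for $H$, and its $K$-type is dual to that of the $\cW_\tau$. Choose dual bases $P_\iota$, $\cW_\iota$ and put $Z_\tau(s)=\sum_\iota Z_\tau(P_\iota\f^*(s),\cW_\iota)$. The $\cW_\iota$ are supported on positive similitudes, so $Z_\tau(s)$ does not depend on the sign of $\rho_\tau$.

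\begin{prop}\label{prop:arch}
We have $Z_\tau(s)=\cQ_\tau(s)L_\tau(s)$, where $\cQ_\tau$ is a rational function that is holomorphic for $\mathrm{Re}(s)\geq\frac12$ and has a finite nonzero limit at $\infty$.
\end{prop}

\begin{proof}
Let $z=\tr\beta_0Z$ for $X\in J_0(\bR)$. For an invariant Hermitian form on $\cP_\tau$, the adjoint of $P\mapsto P^A$ is $P\mapsto P^{\tp A}$. Antiholomorphy therefore gives a nonzero $P_0\in\cP_\tau$ with
\[
\sum_\iota\cW_\iota(n(X)m(A))P_\iota=(\det A)^te^{-2\pi i\bar z}P_0^{\tp A}.
\]
Let $A_0=\diag(1,d^{-1/2},1)$ and $Y_0=A_0^2$. Conjugation by $m(A_0)^{-1}$ carries the unit circle of $T$ into the maximal compact subgroup, and this circle acts on $\cP_\tau$ with distinct weights. It fixes $P_0^{A_0}$, because the $\cW_\iota$ transform under it by $\Xi^{-1}$ and $\f^t$ transforms by $\Xi$. It also fixes the nonzero functional $P\mapsto P(A_0\beta_0A_0)$. Hence $P_0$ is unique up to a scalar, and
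\begin{equation}\label{eq:P0}
P_0(Y_0\beta_0Y_0)\neq0 .
\end{equation}

The function $g\mapsto\f^t(s)(\gamma_0g)$ corresponds to $(\det Y)^{\alpha'}z^{-\alpha}\bar z^{-\alpha'}$. Apply \eqref{eq:MS} and replace $\zeta$ by $Y\zeta Y$. With $Y=\diag(Y_1,Y_2)$ and $d^*Y=(\det Y_1)^{-3}Y_2^{-2}dY$, the zeta integral for $\f^t(s)$ becomes, up to a constant,
\begin{equation}\label{eq:sumk}
\sum_{k=0}^{k_0}\frac{(\alpha)_k(-2i)^k}{k!}\int_{Y>0}\int_\bR(\det Y)^\alpha q_k(\alpha,Y)\,z^{-\alpha-k}\bar z^{-\alpha'}e^{-2\pi i\bar z}\,d\mathrm{Re}(z)\,d^*Y,
\end{equation}
where
\[
q_k(\alpha,Y)=P_0(\partial_\zeta)\Big[\det(1-\zeta Y)^{-\alpha}\big(\tr\beta_0Y\zeta Y(1-\zeta Y)^{-1}\big)^k\Big]_{\zeta=0}.
\]
The polynomial $q_k$ is homogeneous of degree $k_0+k$ in $Y$, and $q_{k_0}=k_0!\,P_0(Y\beta_0Y)$. We may restrict $\zeta$ to $J_1\otimes\bC$, where $\tr\zeta Y=0$. So $q_k$ has degree at most $\frac{k_0-k}2$ in $\alpha$.

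Put $G_k=\int(\det Y)^\alpha q_k\,e^{-\tr\beta_0Y}d^*Y$ and $\mu=3\alpha+k_0+k-4$. By homogeneity, the $k$-th integral in \eqref{eq:sumk} is $G_k$ times
\[
\frac1{\Gamma(\mu)}\iint_{\mathrm{Im}\,z>0}(\mathrm{Im}\,z)^{\mu-1}z^{-\alpha-k}\bar z^{-\alpha'}e^{-2\pi i\bar z}
=\frac{2\pi\,i^{-t-k}\,2^{-\mu}\,\Gamma(\alpha+t+k_0-3)}{(2\pi)^{\alpha+t+k_0-3}\,\Gamma(\alpha+k)\,\Gamma(2\alpha+k_0-3)} .
\]
To see this equality, write $(i\bar z)^{-\alpha'}e^{-2\pi i\bar z}=\Gamma(\alpha')^{-1}\int_{2\pi}^\infty(\xi-2\pi)^{\alpha'-1}e^{-i\xi\bar z}d\xi$, and use
\[
\int_\bR(-iz)^{-\alpha-k}e^{-i\xi\bar z}\,d\mathrm{Re}(z)=2\pi\,\Gamma(\alpha+k)^{-1}\xi^{\alpha+k-1}e^{-2\xi\,\mathrm{Im}\,z}.
\]
What remains is a gamma integral in $\mathrm{Im}\,z$ and a beta integral in $\xi$.

Next, differentiate
\[
\int(\det Y)^\alpha e^{-\tr\xi Y}d^*Y=\sqrt\pi\,\Gamma(\alpha-\tfrac32)\Gamma(\alpha-2)\Gamma(\alpha-1)(\det\xi_1)^{\frac32-\alpha}\xi_2^{1-\alpha}
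\]
with respect to $\xi=\diag(\xi_1,\xi_2)$ at $\beta_0^0$. It follows that inserting a homogeneous polynomial $q(Y)$ of degree $i$ multiplies this integral by a polynomial $q(Y_0)\alpha^i+O(\alpha^{i-1})$. By \eqref{eq:P0} and the degree bounds for the $q_k$,
\[
\sum_k\frac{(-1)^k}{k!}G_k=d^{-\alpha}\,\Gamma(\alpha-\tfrac32)\Gamma(\alpha-2)\Gamma(\alpha-1)\,q(\alpha),
\]
where $q$ is a polynomial of degree exactly $2k_0$. The duplication formula now gives
\[
Z_\tau(s)\doteq(2\pi)^{-4\alpha}\,\Gamma(\alpha+t+k_0-3)\Gamma(\alpha-2)^2\Gamma(\alpha-1)\,\frac{q(\alpha)}{(2\alpha-3)_{k_0}} .
\]
The four arguments in $L_\tau(s)$ are $\alpha+t+k_0-3$, $\alpha+b-2$, $\alpha+a-2$ and $\alpha+a+c-1$. Hence
\[
\cQ_\tau(s)\doteq\frac{q(\alpha)}{(2\alpha-3)_{k_0}(\alpha-2)_b(\alpha-2)_a(\alpha-1)_{a+c}} .
\]
The denominator has degree $2k_0$ and no zeros with $\mathrm{Re}(\alpha)>2$.
\end{proof}

\subsection{Big-cell sections}
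Let $v$ be a finite place. For a Schwartz function $\Phi$ on $J(F_v)$, let $\f_\Phi=\f_\Phi(\rho)$ be the section supported on $Qwn(J)$ with $\f_\Phi(wn(X))=\Phi(X)$. For any section $\f$, at any place, put
\[
\Wh_\beta(\f)=\int_{J(F_v)}\f(wn(X))\psi(-\tr\beta X)\,dX,\qquad\text{and write}\quad\hat\Phi(\beta)=\Wh_\beta(\f_\Phi).
\]
With $\mathbf v_1=\tp(1,\delta)$, we parametrize $J_1$ by
\[
[x,g]=\begin{bmatrix}x(\mathbf v_1\mathbf v_1^*-\bS)&\tp g\mathbf v_1\\\mathbf v_1^*g&0\end{bmatrix},\qquad x\in F_v,\ g\in M_2(F_v).
\]
Define the dual coordinates $\check x,\check g$ of $\beta\in J$ by $\tr(\beta[x,g])=\check xx+\tr(\check gg)$. If $\beta^1=[x',g']$, then $\check x=2dx'$, $\check g=2\,\tp g'\bS$ and $\det\beta^1=2dx'\det g'$. Thus
\begin{equation}\label{eq:Delta}
\Delta(\beta):=\check x\det\check g=4d\det\beta^1 .
\end{equation}

\begin{prop}\label{prop:cell}
Put $\nu=x/\det g$ and $\beta(x,g)=[x,g]+\diag(\nu\,\tp g\bS g,\nu^{-1})$. Then
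\begin{multline*}
Z_v(\f_\Phi,\cW_v)\doteq\int\psi(-y)\,\rho(yx\det g)\,\omega_\pi(x)\,|y|^{-2}|x|^{-1}\,\Phi\big(X-\beta(x,g)\big)\\
\times B_v\big(\lambda(yx)\hat g\,wn(X_1)\big)\,W_v\big(\lambda(y/\nu)\,wn(X_2)\big)\,dX\,d^\times y\,d^\times x\,d^\times g,
\end{multline*}
where $X=\diag(X_1,X_2)\in J_0(F_v)$, $x,y\in F_v^\times$ and $g\in\GL(2,F_v)$.
\end{prop}

\begin{proof}
The elements $m=m(x,g)\in M$ with blocks $\fA=\diag(\nu g,1)$ and $\fD=\diag(\tp g^{-1},\nu)$ form a subgroup complementary to $T$. So almost every element of $H_0\backslash H$ has a unique representative
\[
h=n(\diag(0,0,y))\,\lambda(y)\,m\,w\,n(X).
\]
The measure is $|y|^{-3}|x|^{-2}|\det g|^{-1}dX\,d^\times y\,d^\times x\,d^\times g$, since the modulus of $\lambda(y)m$ on $N$ is $|y|^4|x|^2|\det g|$. We have $\gamma_0h=\gamma_0\lambda(y)\gamma_0^{-1}\cdot\bar n(\beta_0)mwn(X)$, and
\[
\bar n(\beta_0)mw=mw\,n(-\fD^{-1}\beta_0\fA)=mw\,n(-\beta(x,g)).
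\]
By \eqref{eq:lambda},
\[
\f_\Phi(\gamma_0h)=\Xi(y\nu/\det g)\,(\rho|\cdot|)(yx\det g)\,\Phi(X-\beta(x,g)).
\]
On the other hand, $\cW_v(h)$ equals $\psi(-y)\,\Xi(y\nu)^{-1}\omega_\Pi(\det g)^{-1}\omega_\pi(\nu)$ times the product of $B_v$ and $W_v$ in the statement. Now use $\Xi|_{F_v^\times}=\omega^{-1}$.
\end{proof}

As a first application, choose $B_v$ with $B_v(w)\neq0$. Using the Kirillov model, choose $W_v$ so that $y\mapsto W_v(\lambda(y)w)$ is the characteristic function of a small neighborhood of $1$. Let $\Phi_v$ be a suitable multiple of the characteristic function of a small neighborhood of $-\beta_0$. The integral is then confined to $(x,g,y,X)$ near $(1,1,1,0)$, and
\begin{equation}\label{eq:one}
Z_v(\f_{\Phi_v}(\rho),\cW_v)=1\qquad\text{whenever $\rho_v$ or $\rho_v\omega_v$ is unramified.}
\end{equation}

\subsection{Consequences of the functional equation}
Put $\rho'=\omega^{-1}\rho^{-1}|\cdot|$. Let $\cM_v:I_v(\rho)\to I_v(\rho')$ be the standard intertwining operator, and let
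\[
\cM_v^*=\prod_{i=1}^3\gamma_v(-i,\rho^2\omega\eta_\cK^{i-1})\cdot\cM_v .
\]
The Gindikin--Karpelevich formula and the functional equations of Eisenstein series and of Hecke $L$-functions give
\begin{equation}\label{eq:FE}
E^*(\f)=E^*\Big(\bigotimes_{v\in S}\cM_v^*\f_v\Big).
\end{equation}
For $v$ finite, $\f\in I_v(\rho')$ and $\det\beta\neq0$, we have by \cite{KS} (see also \cite{Ike})
\begin{equation}\label{eq:KS}
\Wh_\beta(\cM_v^*\f)=\epsilon_v(s)\,(\rho/\rho')(\det\beta)\,\Wh_\beta(\f),
\end{equation}
where $\epsilon_v(s)$ is a monomial in $q_v^{-s}$ independent of $\beta$.

\begin{prop}\label{prop:FE}
\begin{enumerate}[leftmargin=2em,label=(\roman*)]
\item $\prod_\tau Z_\tau(s)\doteq\prod_\tau L_\tau(s)$.
\item Let $\ell$ be a prime below $S$, let $\Phi_\ell,\cW_\ell$ be as in \eqref{eq:one}, and let $\rho=|\cdot|^s$. There are $\mathsf a,\mathsf a'\in\bC[\ell^{\pm s}]$ such that the section $\f_\ell(\rho)=\mathsf a\,\f_{\Phi_\ell}(\rho)+\mathsf a'\cM_\ell^*\f_{\Phi_\ell}(\rho')$ satisfies $Z_\ell(\f_\ell(\rho),\cW_\ell)=L_\ell(\rho)$.
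\end{enumerate}
\end{prop}

\begin{proof}
We use the standard device of separating the places in a global functional equation. Write $\sim$ for equality up to a factor $C_1e^{C_2s}$ with $C_1\neq0$. By \cite[(1.31)]{Sh82},
\[
\cM_\tau\f^t(s)\sim\Gamma_3(2s-1)\Gamma_3(\alpha)^{-1}\Gamma_3(\alpha')^{-1}\f^t(1-s).
\]
Since $\omega_\tau=\mathrm{sgn}^t$, the product of the three $\gamma$-factors at $\tau$ is $\sim\Gamma_3(2s-1)^{-1}\sin(\pi\alpha')^{-3}$. As $\Gamma_3(\alpha')\Gamma_3(3-\alpha')\sim\sin(\pi\alpha')^{-3}$, we get $\cM_\tau^*\f^*(s)\sim\f^*(1-s)$.

For each prime $\ell$ below $S$, put
\[
\varrho_\ell(s)=Z_\ell(\cM_\ell^*\f_{\Phi_\ell}(\rho'),\cW_\ell)\,L_\ell(\rho')/L_\ell(\rho).
\]
This function has period $2\pi i/\log\ell$. It is meromorphic on $\bC$, by Theorem~\ref{thm:Fur} with the data \eqref{eq:one} at the other primes. Apply \eqref{eq:FE} to the sections of $I(\rho')$ with components $P_\iota\f^*(1-s)$ and $\f_{\Phi_v}(\rho')$, and compare with the functional equation of the $\GL(4)\times\GL(2)$ Rankin--Selberg $L$-function. With $\cQ=\prod_\tau\cQ_\tau$, the result is
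\[
\prod_\ell\varrho_\ell(s)\sim\cQ(1-s)/\cQ(s).
\]
The right side has finitely many zeros and poles. On a vertical line, the zeros and poles of $\varrho_\ell$ form finitely many infinite progressions, and two progressions for distinct primes meet at most once. So no $\varrho_\ell$ has a zero or a pole, and neither has $\cQ(1-s)/\cQ(s)$. By Proposition~\ref{prop:arch}, $\cQ$ is then entire with a finite nonzero limit at $\infty$. This proves (i).

The logarithmic derivative of $\varrho_\ell$ is an everywhere convergent Laurent series in $\ell^{-s}$, and the sum of these series is constant. Comparing Fourier coefficients on a vertical line shows that each is constant. Hence $\varrho_\ell$ is a monomial in $\ell^{-s}$. By temperedness, $L_\ell(\rho)^{-1}$ and $L_\ell(\rho')^{-1}$ are coprime in $\bC[\ell^{\pm s}]$. Solving $\mathsf aL_\ell(\rho)^{-1}+\mathsf a'\varrho_\ell L_\ell(\rho')^{-1}=1$ proves (ii).
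\end{proof}

\subsection{Local zeta integrals at $p$, I: highly ramified characters}\label{sec:p}
Let $\fp\mid p$, with ring of integers $\cO$ and different $\fd$, and let $\rho=(\chi_p\circ\Nm)|\cdot|^s$. Fix a large integer $e$, independent of $\chi$, and put
\[
\Omega_\fp=\{\beta\in J(F_\fp):\ \beta^0\in p^eJ_0(\cO),\ \check x\in1+p^e\cO,\ \check g\in1+p^eM_2(\cO)\}.
\]
By \eqref{eq:Delta}, $4d\det\beta$ is a unit on $\Omega_\fp$ when $e$ is large. Define $\Phi_\chi$ by
\[
\hat\Phi_\chi(\beta)=\mathbf 1_{\Omega_\fp}(\beta)\,\chi(\Nm\Delta(\beta)).
\]
Then $\Phi_\chi(X-[x,g])\doteq\mathbf 1_{L_0}(X)\Phi_1(x)\Phi_2(g)$ for a fixed lattice $L_0\supset J_0(\cO)$, where
\[
\Phi_1(x)=\int_{1+p^e\cO}\rho(\check x)\psi(-\check xx)\,d\check x,\qquad\Phi_2(g)=\int_{1+p^eM_2(\cO)}\rho(\det\check g)\psi(-\tr\check gg)\,d\check g .
\]

We write $\cW^{[k]}$ for the function obtained from $\cW=\cW_\fp$ by translating $B$ and $W$ on the right by $w^{-1}\lambda(p^k)$. Note that $wn(X)w^{-1}\lambda(p^k)=\lambda(p^k)\bar n(-p^kX)$. Suppose that $\bar n(p^kX)$ fixes $B$ and $W$ for every $X$ that contributes in Proposition~\ref{prop:cell}. With $\Phi'(x,g)=\int_{J_0}\Phi(X-[x,g])dX$, we then have
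\begin{multline}\label{eq:simple}
Z_\fp(\f_\Phi,\cW^{[k]})\doteq\int\psi(-y)\,\rho(yx\det g)\,\omega_\pi(x)\,|y|^{-2}|x|^{-1}\,\Phi'(x,g)\\
\times B\big(\lambda(p^kyx)\hat g\big)\,W\big(\lambda(p^ky\det g/x)\big)\,d^\times y\,d^\times x\,d^\times g .
\end{multline}
We will use Tate's functional equation, and its consequence
\begin{equation}\label{eq:Tate}
\int_{|y|\leq C}\psi(-y)\theta(y)\,\frac{dy}{|y|}=\gamma(0,\theta)^{-1}\qquad(C\gg0).
\end{equation}
We will also use the functional equation of \cite[Theorem~3.3]{GJ}. For a matrix coefficient $\mathsf c$ of an irreducible representation $\sigma$ of $\GL(2,F_\fp)$, and $\mathcal F\phi(g')=\int\phi(g)\psi(\tr gg')dg$, it reads
\begin{equation}\label{eq:GJ}
\int\phi(g)\mathsf c(g)|\det g|^{s+\frac12}d^\times g=\gamma(s,\sigma)^{-1}\int\mathcal F\phi(g)\mathsf c(g^{-1})|\det g|^{\frac32-s}d^\times g .
\end{equation}

If $\chi$ has conductor $p^m$ with $m\geq2e$, there is $c_\chi\in p^{-m}\bZ_p^\times$ such that $\chi(1+z)=\psi_p(c_\chi z)$ for $z\in p^{m-e}\bZ_p$. It is unique modulo $1+p^e\bZ_p$.

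\begin{prop}\label{prop:ram}
Let $B,W$ be eigenvectors for $\lambda(\cO^\times)$ with $B(1)W(1)\neq0$, and let $\theta$ be the product of the two eigencharacters. Let $e$ be sufficiently large. Then for all sufficiently large $m$ and all $\chi$ of conductor $p^m$,
\[
Z_\fp(\f_{\Phi_\chi},\cW^{[2m]})\doteq\omega(c_\chi)\,\theta(p^{2m}c_\chi^2)\,|c_\chi|^{-4}\,\gamma(0,\rho)^{-4}.
\]
\end{prop}

Such $B,W$ exist for all $\Pi_\fp,\pi_\fp$: decompose any vectors with $B(1)W(1)\neq0$ under $\lambda(\cO^\times)$.

\begin{proof}
Write $c=c_\chi$. For $z\in p^{m-e}M_2(\cO)$, we have $\rho(\det(1+z))=\psi(c\tr z)$. Replace $\check g$ by $\check g(1+z)$ in the definition of $\Phi_2$ and average over $z$. This shows that $\Phi_2$ is supported on $c(1+p^e\fd^{-1}M_2(\cO))$. Likewise $\Phi_1$ is supported on $c(1+p^e\fd^{-1})$. The $X$ that contribute therefore lie in $p^{-m}J_0(\cO)$, and \eqref{eq:simple} applies with $k=2m$.

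For $e$ large, we may replace $x$ and $g$ by $c$ in $B$, $W$ and $\omega_\pi$. The integral becomes
\[
\omega(c)|c|^{-1}\int\Phi_1\,\rho\,d^\times x\cdot\int\Phi_2\,\rho(\det g)\,d^\times g\cdot\int\psi(-y)\rho(y)|y|^{-2}(BW)(\lambda(p^{2m}cy))\,d^\times y .
\]
The same averaging confines $y$ to $c(1+p^e\fd^{-1})$, both here and in \eqref{eq:Tate} for $\rho$. So the last integral is $\doteq|c|^{-2}\theta(p^{2m}c^2)\gamma(0,\rho)^{-1}$, and $\gamma(-1,\rho)^{-1}=|c|^{-1}\gamma(0,\rho)^{-1}$. The first integral is $\doteq\gamma(0,\rho)^{-1}$ by Tate's functional equation. The second is $\doteq\gamma(0,\rho)^{-1}\gamma(-1,\rho)^{-1}$ by \eqref{eq:GJ} for a one-dimensional $\sigma$.
\end{proof}

\subsection{Local zeta integrals at $p$, II: $U_p$-eigenvectors}\label{sec:eigen}
Suppose that the normalized Jacquet module of $\Pi_\fp$ for the Siegel parabolic has an irreducible subrepresentation on which $\hat g$ acts by $\sigma(g)$ and $\lambda(y)$ acts by $\eta(y)$. Suppose also that the normalized Jacquet module of $\pi_\fp$ contains a line on which $\lambda(y)$ acts by $\eta'(y)$.

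For $u\in\sigma$ and a lattice $L\subset\Sym_2(F_\fp)$, there is a unique lift $u_L\in\Pi_\fp$ of $u$ such that the average of $\lambda(p)u_L$ over $n(L)$ equals $\eta(p)|p|^{3/2}u_L$. This is Casselman's canonical lift \cite[\S4.1]{Cas}. By uniqueness, $u_L$ is the $n(L)$-average of $u_{L'}$ for $L'\subset L$, and the Levi subgroup acts compatibly on $u$, $L$ and $u_L$. Hence the Bessel functional takes a value $\mathsf b(u)$ on $u_L$ that is independent of $L$ as long as $\psi(\tr\bS L)=1$, and it vanishes on $u_L$ otherwise. So the Bessel function of $u_L$ satisfies
\begin{equation}\label{eq:Basy}
B(\lambda(y)\hat g)=\eta(y)|y|^{3/2}\,\mathsf b(\sigma(g)u)
\end{equation}
for $y$ in a ball around $0$ depending on $g$, and vanishes for other $y$. In the same way we obtain $W$ with $W(\lambda(y))=\eta'(y)|y|^{1/2}$ on a ball and $0$ outside it; it is nonzero by the Kirillov model. Let $\cW_u$ be the resulting function on $H(F_\fp)$, and put $\vartheta_\fp=\eta\eta'(p)|p|^2$.

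For large $k$, the section $\f_\Phi$ is fixed by $\bar n(p^kX)$ for all $X$ in any given lattice. It follows that
\[
Z^\infty(\Phi,u)=\vartheta_\fp^{-k}Z_\fp(\f_\Phi,\cW_u^{[k]})\qquad(k\gg0)
\]
is independent of $k$ and of the lattices.

\begin{prop}\label{prop:eigen}
Suppose that $\mathsf b(u)\neq0$ and that $e$ is sufficiently large. Then for all $\chi$,
\[
Z^\infty(\Phi_\chi,u)\doteq\gamma(0,\pi_\fp\otimes\eta\rho)^{-1}\,\gamma(0,\sigma\otimes\eta'\rho)^{-1}.
\]
\end{prop}

\begin{proof}
Let $\mathrm{Re}(s)\gg0$. Any given element of $N$ fixes $\cW_u^{[k]}$ for large $k$, so $Z^\infty(\Phi,u)$ depends only on $\Phi'$ and $u$. Put $\theta_1=\rho\eta\eta'^{-1}\omega_\pi$ and $\theta_2=\rho\eta'|\cdot|^{1/2}$. We claim that for all $\Phi$ and $u$,
\begin{equation}\label{eq:claim}
Z^\infty(\Phi,u)\doteq\gamma(0,\rho\eta\eta')^{-1}\int\Phi'(x,g)\,\theta_1(x)\,\theta_2(\det g)\,\mathsf b(\sigma(g)u)\,d^\times x\,d^\times g .
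\end{equation}
If $\Phi'$ has compact support in $F_\fp^\times\times\GL(2,F_\fp)$, this follows from \eqref{eq:simple}, \eqref{eq:Basy} and \eqref{eq:Tate}, because $y$ then runs over a ball whose radius grows with $k$.

The element $w^{-1}m(x_0,g_0)w$ of $H$ sends $\Phi'$ to $\Phi'(xx_0,gg_0)$ and $u$ to $\sigma(g_0)u$, up to characters. By the $H$-invariance of $Z_\fp$, the left side of \eqref{eq:claim} transforms under this substitution by a character. The case already proved shows that the character is $\theta_1(x_0)^{-1}\theta_2(\det g_0)^{-1}$, as it is for the right side. So the difference of the two sides is an equivariant functional supported on $x\det g=0$. We show that such a functional is zero.

On $\{0\}\times\GL(2,F_\fp)$ it vanishes because $\theta_1\neq1$. It remains to fix a function of $x$ and to consider singular $g$. The Schwartz functions on the matrices of rank one form a direct sum of copies of the representation compactly induced from the trivial character of the mirabolic subgroup. By Frobenius reciprocity, a nonzero equivariant functional on them forces a fixed shift of $\theta_2^{-1}$ to occur in the Jacquet module of $\sigma$. This module is finite dimensional, so that is impossible for $\mathrm{Re}(s)\gg0$. The point $g=0$ is excluded by the central character. This proves \eqref{eq:claim}.

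Now take $\Phi'=\Phi_1\otimes\Phi_2$, and apply Tate's functional equation and \eqref{eq:GJ}. The integrands of the two dual integrals are the constants $1$ and $\mathsf b(u)$ on their supports. Finally $\gamma(0,\rho\eta\eta')\gamma(0,\theta_1)=\gamma(0,\pi_\fp\otimes\eta\rho)$.
\end{proof}

\section{The Eisenstein distribution}

\subsection{The setup}\label{sec:setup}
Let $\varphi\in\Pi$ be a nonzero antiholomorphic pure tensor, with any prescribed components above $p$. By strong approximation, it has a nonzero Fourier coefficient, with totally positive index, at some element of the Siegel Levi subgroup. A rational element of this subgroup moves the index to some $\diag(1,d)$. Expanding along the compact group $\cK^\times\bA^\times\backslash\bA_\cK^\times$, we find $\Lambda$ such that
\begin{equation}\label{eq:choice}
\text{the Bessel function of $\varphi$ is not identically zero on the Siegel Levi subgroup.}
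\end{equation}
Fix such $d$ and $\Lambda$, and then fix $\Upsilon$, $S$ and $e$.

For $\rho=(\chi\circ\Nm)|\cdot|^s$, we use the sections $\f_{\Phi_\chi}$ above $p$, the sections $\f_\ell(\rho)$ at the other primes below $S$, and the sections $P\f^*(s)$ with $P\in\cP=\bigotimes_\tau\cP_\tau$ at infinity. Note that $\rho_\ell=|\cdot|^{s'}$ with $\ell^{-s'}=\chi(\ell)^{-1}\ell^{-s}$, so Proposition~\ref{prop:FE} applies. Restricting $E^*$ to $H$ gives a $\cP^\vee$-valued form $\cE_\chi(s)$.

From now on $\Psi$ denotes the $\cP$-valued form $\sum_\iota\Psi_\iota P_\iota$, with the components \eqref{eq:one} at the finite places of $S$ not above $p$. Its components above $p$ are arbitrary for the moment, and $\Psi^{[k]}$ is obtained by applying $w^{-1}\lambda(p^k)$ to all of them. By Theorem~\ref{thm:Fur} and Proposition~\ref{prop:FE},
\begin{equation}\label{eq:global}
\langle\cE_\chi(s),\Psi^{[k]}\rangle\doteq L^{(p)}(s,\chi)\prod_{\fp\mid p}Z_\fp(\f_{\Phi_\chi},\cW_\fp^{[k]}),
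\end{equation}
with a constant that is also independent of $k$.

For $m\geq1$, let $\cC_m$ be the space of functions on $\bZ_p^\times$ that are polynomials of degree $<n$ on each class modulo $p^m$. It has the basis $\chi(x)x^j$, with $\operatorname{cond}\chi\mid p^m$ and $0\leq j<n$. Let $\|\cdot\|_m$ be the $p$-adic norm for which the functions $\mathbf 1_{a+p^m\bZ_p}(x)\big(\frac{x-a}{p^m}\big)^i$ are orthonormal, where $a$ runs over representatives and $0\leq i<n$. Put $\cC=\bigcup_m\cC_m$.

\subsection{Nearly holomorphic forms and the operator $U_p$}
Put $R=(4\pi Y)^{-1}$, and let products and sums over $\tau$ be understood. We consider $\cP^\vee$-valued automorphic forms $E$ on $H$, with the same $K$-type and archimedean central character as $\cE_\chi(s)$, that have expansions
\[
E(h\,n(X)m(A))(P)=(\det A)^t\sum_{\xi\in J_0(F)}a_\xi(h;R)(P^A)\,e^{2\pi i\tr\xi Z},\qquad h\in M(\bA_f^p),
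\]
in which the $a_\xi$ are polynomials in $R$ of bounded degree. By strong approximation for the derived group and weak approximation for $M$, a form of this $K$-type is determined by its values at these points. For a fixed level and degree, these nearly holomorphic forms make up a finite dimensional space \cite[Lemma~14.3]{Sh00}. Every linear functional on it is therefore a \emph{finite} linear combination of scalar coefficients of the $a_\xi(h;R)$.

For $E$ fixed by $N(\cO_{F,p})$, let $U_pE$ be $p^{(\kappa+4r)/2}$ times the average over $N(\cO_{F,p})$ of the translate of $E$ by $\lambda(p)\in H(F_p)$. We have $\kappa+4r=\sum_\tau(3t+2k_0)$. Using left invariance under the rational element $\lambda(p)$, we find that the $\xi$-th coefficient of $U_p^kE$ at $h$ is
\begin{equation}\label{eq:Up}
a_{p^k\xi}\big(h\lambda(p)^{-k};\,p^kR\big)
\end{equation}
if $\xi$ lies in the dual lattice of $J_0(\cO_{F,p})$, and is zero otherwise. In this formula $\lambda(p)$ is viewed in $M(\bA_f^p)$, where its powers lie in a compact group.

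\subsection{The Fourier coefficients}

\begin{prop}\label{prop:FC}
The family $\cE_\chi(s)$ is holomorphic at $s_j$ for $0\leq j<n$. Its value is nearly holomorphic, of degree bounded independently of $\chi$. Let $h$ range over a compact subset of $M(\bA_f^p)$. Then each scalar coefficient of a monomial of degree $i$ in $a_\xi(h;R)$ is a finite sum of terms
\begin{equation}\label{eq:term}
C\cdot j^{i'}\cdot\chi\big(y\Nm\Delta(\beta)\big)\,\big(y\Nm(4d\det\beta)\big)^j,\qquad0\leq i'\leq2i .
\end{equation}
Here $\beta\in J(F)$ lies in $\prod_\fp\Omega_\fp$ and has $\beta^0=\xi$, and $y\in\bZ_{(p)}^\times$. The data $(C,i',y,\beta)$ do not depend on $\chi$ and $j$, and $|C|_p$ is bounded independently of $h$ and $\xi$.
\end{prop}

\begin{proof}
The sections above $p$ are supported on the big cell. So for every $\beta\in J(F)$, the $\beta$-th Fourier coefficient of $E^*$ at $hm(A)$ is $\prod_{v\notin S}d_v(\rho)$ times a product of local integrals $\Wh_\beta$. The places above $p$ contribute $\chi(\Nm\Delta(\beta))$ if $\beta\in\prod_\fp\Omega_\fp$, and $0$ otherwise. Hence only invertible $\beta$ occur, and $\beta,\beta^{-1}$ are $p$-adically bounded.

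\emph{The primes $\ell\neq p$.} For $h=\diag(\fA,\fD)$, we have $\Wh_\beta(h\f)=\Theta_{\rho'}(h)\Wh_{\fD^{-1}\beta\fA}(\f)$. For $v\notin S$, $d_v(\rho)\Wh_\beta(\f_v^{\rm sph})$ is a polynomial in $(\rho^2\omega|\cdot|^2)(\varpi_v)$ with integer coefficients. It is $0$ for non-integral $\beta$ and $1$ for unimodular $\beta$ \cite[Theorem~13.6]{Sh97}. For $v\in S$, we use \eqref{eq:KS} and the fact that $\hat\Phi_v$ has compact support and finitely many values. Altogether, these places confine $\beta$ to a lattice, and they contribute a Laurent polynomial with $p$-adically bounded coefficients in finitely many of the variables $\chi(\ell)^{-1}\ell^{-s}$. At $s=s_j$, this is a finite sum of terms $C\chi(y)y^j$.

\emph{The real places.} For invertible $\beta$, the integrals are entire in $\alpha$ and $\alpha'$ \cite[Theorem~4.2]{Sh82}. Thus all the Fourier coefficients are entire, and $\cE_\chi(s)$ has no pole at $s_j$. At this point $\alpha=j+3$, and $-\alpha'=n-1-j$ is a non-negative integer. For $\mathrm{Re}(\alpha)\gg0$, Siegel's integral gives
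\[
\int_{J(\bR)}\det(Z+X)^{-\alpha}e^{-2\pi i\tr\beta(Z+X)}dX\doteq(-2\pi i)^{3\alpha}\,\Gamma_3(\alpha)^{-1}(\det\beta)^{\alpha-3}\,\mathbf 1_{\beta>0}.
\]
Let $\partial_\beta$ be the matrix of derivations with $\partial_\beta\tr\beta Z=Z$. Multiplying the integrand by $\det(Z^*+X)$ amounts to applying $(-2i)^3\det Y\det(1-R\partial_\beta)$. Do this $n-1-j$ times and continue analytically in $\alpha$. The coefficient of $\f^*(s_j)$ then corresponds to
\[
\mathbf 1_{\beta>0}\cdot\big[\det(1-R\partial_\beta)^{n-1-j}(4d\det\beta)^j\big]\,e^{2\pi i\tr\beta Z},
\]
times a constant independent of $j$.

The part of $\det(1-R\partial_\beta)^{n-1-j}$ of degree $i$ in $R$ is an operator of order $i$, and is a polynomial in $j$ of degree $\leq i$. So the part of the bracket of degree $i$ is $(4d\det\beta)^j$ times a polynomial in $j$ of degree $\leq2i$, whose coefficients are fixed polynomials in $R$ and $\beta^{-1}$.

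By \eqref{eq:MS}, with $\zeta$ rescaled by $-4\pi$, the operator $P$ replaces a coefficient $a(R)$ by a constant multiple of
\[
P^A(\partial_\zeta)\big[\det(1+R\zeta)^{-t}\,a(R+R\zeta R)\exp\tr\big(\beta\zeta(1+R\zeta)^{-1}\big)\big]_{\zeta=0}.
\]
This operation is independent of $j$, is polynomial in $\beta$, and does not lower the degree in $R$. Finally, a lattice contains only finitely many totally positive $\beta$ with $\beta^0=\xi$. Summing over them proves the proposition.
\end{proof}

\subsection{The growth of the Eisenstein distribution}
Define a linear map $\cE$ on $\cC$ by $\cE(\chi x^j)=\cE_\chi(s_j)$.

\begin{prop}\label{prop:growth}
There are $k_1$ and $m_0$ such that $\cE(\cC_m)$ is fixed by $\bar n(p^{2m+k_1}J_0(\cO_{F,p}))$ for $m\geq m_0$. For each $\Psi$, there is a constant $C$ such that for all sufficiently large $m$ and all $\phi\in\cC_m$,
\[
\big|p^{m(\kappa+4r)}\langle\cE(\phi),\Psi^{[2m]}\rangle\big|_p\leq C\|\phi\|_m .
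\]
\end{prop}

\begin{proof}
Let $m\geq e$ and $\operatorname{cond}\chi\mid p^m$. Then $\Phi_\chi$ is invariant under a fixed lattice, and is supported in $p^{-m}$ times a fixed lattice. On the big cell, $\bar n(X')$ acts by $X\mapsto(1+XX')^{-1}X$, with automorphy factor $\det(1+XX')$. So $\f_{\Phi_\chi}$ is fixed by $\bar n(p^{2m+k_1}J_0(\cO))$ for a constant $k_1$. It is also fixed by $N(\cO)$. For $h=\diag(\fA,\fD)\in M$ close to $1$,
\[
\Wh_\beta(h\f_{\Phi_\chi})=\Theta_{\rho'}(h)\,\rho(\det\fA/\det\fD)\,\hat\Phi_\chi(\beta),
\]
and $\chi$ cancels from the scalar. Hence $\f_{\Phi_\chi}$ is fixed by a compact open subgroup $M_0\subset M(F_p)$ independent of $\chi$.

After enlarging $k_1$, the set $K(k)=N(\cO_{F,p})M_0\,\bar n(p^kJ_0(\cO_{F,p}))$ is a group for $k\geq k_1$. By the Iwahori factorization, $U_p$ lowers the level $K(k+1)$ to $K(k)$. Choose $k_2\geq0$ such that $\Psi^{[k_2]}$ is fixed by $N(\cO_{F,p})$, and put $k=2m-k_2$. We have $w^{-1}\lambda(p^k)w=p^k\lambda(p)^{-k}$, and $\omega$ has finite order. So, up to a constant and a root of unity, the quantity to be estimated is
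\[
\langle U_p^k\cE(\phi),\Psi^{[k_2]}\rangle .
\]
The form $U_p^k\cE(\phi)$ has level $K(k_1+k_2)$ at $p$, a fixed level away from $p$, and bounded degree. It therefore lies in a finite dimensional space independent of $m$ and $\phi$. It is enough to bound finitely many of its coefficients, with indices $\xi,h$ independent of $m$.

We use \eqref{eq:Up} and Proposition~\ref{prop:FC}. Consider a term \eqref{eq:term} with $\beta^0=p^k\xi$, and put $y_1=y\Nm\Delta(\beta)$ and $y_2=y\Nm(4d\det\beta)$. By \eqref{eq:Delta}, these are $p$-adic units with $\val_p(y_1-y_2)\geq2m-O(1)$. So $\chi(y_1)=\chi(y_2)$ for large $m$. The linear extension of the term to $\cC_m$ is therefore
\[
\phi\longmapsto C\cdot\Big(\big(x\tfrac d{dx}\big)^{i'}\phi\Big)(y_2),
\]
which is bounded by $|C|_p\,p^{2mi}\|\phi\|_m$. In \eqref{eq:Up} it is multiplied by $p^{ki}$, of absolute value $p^{-(2m-k_2)i}$. Since $i$ is bounded, the estimate follows.
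\end{proof}

\section{The $p$-adic $L$-functions}

\subsection{Subrepresentations of small slope}

\begin{prop}\label{prop:slope}
Let $\cD\subset\cV$ have dimension $4r$. Then $h(\cD)\geq0$. If $h(\cD)<n$, then for each $\fp\mid p$ there are $\sigma,\eta,\eta'$ as in \S\ref{sec:eigen} such that, as representations of the Weil group,
\[
\cD\cong\bigoplus_\fp\Ind_{F_\fp}^{\bQ_p}\big(V_{2,\fp}\otimes\eta\ \oplus\ V_\sigma\otimes\eta'\big),
\]
where $V_\sigma$ is the parameter of $\sigma$.
\end{prop}

\begin{proof}
Define the slope of an irreducible representation $\varsigma$ of the Weil group of $F_\fp$ to be $\val_p((\det\varsigma)(p))/([F_\fp:\bQ_p]\dim\varsigma)$. This is the valuation of every Frobenius eigenvalue on $\Ind\varsigma$. Let the slopes of $V_{1,\fp}$ be $\pm x_1,\pm x_2$ and those of $V_{2,\fp}$ be $\pm y$, with $x_1\geq x_2\geq0$ and $y\geq0$.

In this proof, $l_1,l_2,l$ denote the averages of the weights over the embeddings $\tau$ that induce $\fp$. By \eqref{eq:HT} and weak admissibility,
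\[
2x_1\leq l_1+l_2-3,\qquad x_1+x_2\leq l_1-1,\qquad2y\leq l-1 .
\]
The slopes of $V_{1,\fp}\otimes V_{2,\fp}$ are $\pm z_1,\dots,\pm z_4$, where
\[
z_1=x_1+y,\qquad z_2=x_2+y,\qquad z_3=x_1-y,\qquad z_4=y-x_2 .
\]
Put $\kappa_0=l_1+l_2+l-4$ and $h_0=\kappa_0-\sum z_i=\kappa_0-2x_1-2y\geq0$. Then
\[
h_0+2z_3=\kappa_0-4y\geq l_1+l_2-l-2,\qquad h_0+2z_4=\kappa_0-2(x_1+x_2)\geq-l_1+l_2+l-2 .
\]
Since $z_1\geq z_3$ and $z_2\geq z_4$, we get
\begin{equation}\label{eq:gap}
h_0+2z_i\geq n\qquad(1\leq i\leq4).
\end{equation}
Also, at most one $z_i$ is negative, because $z_3+z_4\geq0$.

The slopes of $\cV$ form $r$ such blocks of eight, with $[F_\fp:\bQ_p]$ blocks for each $\fp$. A block contributes to $h(\cD)$ its $\kappa_0$ plus those of its slopes that belong to $\cD$. This contribution is at least $\kappa_0-\sum|z_i|$. The latter number is $h_0$ if all $z_i>0$, and is $h_0+2\min z_i\geq n$ otherwise. In particular $h(\cD)\geq0$.

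Suppose now that $h(\cD)<n$. Then all $z_i>0$ in every block. If $\cD$ had a positive slope $z$, it would miss a negative slope $-z'$, and \eqref{eq:gap} would give $h(\cD)\geq\sum_{\rm blocks}h_0+z+z'\geq n$. So $\cD$ is the part of $\cV$ of negative slope.

As $x_1>y>x_2\geq0$, the parts of least slope of $V_{1,\fp}$ and $V_{2,\fp}$ are characters $\eta$ and $\eta'$. They are killed by the monodromy operator, which lowers slopes. As a Weil representation, $V_{1,\fp}=\eta\oplus V'\oplus\omega_\Pi\eta^{-1}$, and the negative part of $V_{1,\fp}\otimes V_{2,\fp}$ is $V_{2,\fp}\otimes\eta\oplus V'\otimes\eta'$. The representation $\pi_\fp$ is a principal series or a twist of the Steinberg representation, and its Jacquet module contains $\eta'$.

For $\Pi_\fp$, note that $n\leq l_2-2$, so $h_0<n$ implies $2x_1>l_1-1\geq2$. We use the classification of tempered representations in \cite[Appendix~A]{RS1} and the parameters of \cite{GT}. If $\Pi_\fp$ is supercuspidal or belongs to one of the groups V--IX or XI, then any character in its parameter has slope $\pm\frac12$. So $\Pi_\fp$ is of type I, IIa, IIIa, IVa or X. For these types, \cite[Tables~A.3, A.7]{RS1} show that every character in the kernel of monodromy is an exponent of $\lambda(F_\fp^\times)$ on the normalized Siegel Jacquet module. Take an irreducible subrepresentation of the generalized $\eta$-eigenspace, and let $\sigma$ be the action of the $\hat g$ on it. The same tables show that $V_{1,\fp}\cong\eta\oplus V_\sigma\oplus\omega_\Pi\eta^{-1}$ on the Weil group. Hence $V'\cong V_\sigma$.
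\end{proof}

\subsection{The main theorem}
We need two elementary estimates. Let $\cC_m^\circ\subset\cC_m$ be the span of the $\chi x^j$ with $\chi$ of conductor exactly $p^m$. All projections below are taken with respect to the basis $\chi x^j$.

\begin{prop}\label{prop:norm}
\begin{enumerate}[leftmargin=2em,label=(\roman*)]
\item For $1\leq k\leq m$, the projection $(\cC_m,\|\cdot\|_m)\to(\cC_k,\|\cdot\|_k)$ has norm at most $p^{(m-k)n}$. For $k\geq2$, the projection to $\cC_k^\circ$ has norm at most $p^{(m-k+1)n}$.
\item Let $m>e$, and let $u(\chi)$ depend only on the restriction of $\chi$ to $1+p^{m-e}\bZ_p$. Then the operator $\chi x^j\mapsto u(\chi)\chi x^j$ on $\cC_m$ has norm at most $p^{en}\max|u|_p$.
\end{enumerate}
\end{prop}

\begin{proof}
The projection to $\cC_k$ sends $\mathbf 1_{a+p^m\bZ_p}\cdot(x-a)^i$ to $p^{k-m}\mathbf 1_{a+p^k\bZ_p}\cdot(x-a)^i$. The projection to $\cC_k^\circ$ is the difference of those to $\cC_k$ and $\cC_{k-1}$. This gives (i).

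For (ii), write $u(\chi)=\sum_b\hat u(b)\chi(b)$, with $b\in(1+p^{m-e}\bZ_p)/(1+p^m\bZ_p)$ and $|\hat u(b)|_p\leq p^e\max|u|_p$. The operator attached to $\chi\mapsto\chi(b)$ transfers each polynomial, unchanged, to another class modulo $p^m$ in the same class modulo $p^{m-e}$. So its norm is at most $p^{e(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part \textup{(ii)}.} Choose the components of $\Psi$ above $p$ as in Proposition~\ref{prop:ram}. Let $\mu_0$ be the linear functional on $\cC$ with
\[
\mu_0(\chi x^j)=\varepsilon(s_j,\chi_p)^{-4r}L^{(p)}(s_j,\chi).
\]
By \cite[Lemme~4.16]{Del}, for any fixed Weil--Deligne representation $V$ of $\bQ_p$ with $\det V$ trivial on $1+p^e\bZ_p$, and all $\chi$ of sufficiently large conductor,
\begin{equation}\label{eq:stab}
\gamma(s,V\otimes\chi_p)^{-1}=(\det V)(c_\chi)\,\varepsilon(s,\chi_p)^{-\dim V}.
\end{equation}
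Apply this to $V=\Ind_{F_\fp}^{\bQ_p}1$, whose determinant is quadratic. By the inductivity of $\gamma$-factors, $\prod_\fp\gamma(0,\rho_\fp)^{-4}\doteq\varepsilon(s,\chi_p)^{-4r}$. Also $\prod_\fp|c_\chi|^{-4}=p^{-4mr}$. So \eqref{eq:global} and Proposition~\ref{prop:ram} give, for $\chi$ of large conductor $p^m$,
\[
p^{m(\kappa+4r)}\langle\cE(\chi x^j),\Psi^{[2m]}\rangle\doteq\zeta_\chi\,p^{m\kappa}\mu_0(\chi x^j).
\]
Here $\zeta_\chi$ is a root of unity depending only on $c_\chi$ modulo $1+p^e\bZ_p$, hence only on $m$ and the restriction of $\chi$ to $1+p^{m-e}\bZ_p$. By Propositions~\ref{prop:growth} and~\ref{prop:norm}(ii),
\begin{equation}\label{eq:mu0}
|p^{m\kappa}\mu_0(\phi)|_p\leq C\|\phi\|_m\qquad(\phi\in\cC_m^\circ,\ m\gg0).
\end{equation}
Take for $\phi$ the projection of $\mathbf 1_{a+p^m\bZ_p}\cdot(x-a)^i$ to $\cC_m^\circ$, namely
\[
\phi=\frac1{(p-1)p^{m-1}}\sum_{\operatorname{cond}\chi=p^m}\chi(x/a)\,(x-a)^i .
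\]
It has norm at most $p^{n-mi}$. This proves (ii), as finitely many values of $m$ only affect the constant.

\smallskip
For part (i), put $h=h(\cD)$, and define a linear functional $\mu$ on $\cC$ by the right side of \eqref{eq:interp}. We first show that
\begin{equation}\label{eq:goal}
|\mu(\phi)|_p\leq Cp^{mh}\|\phi\|_m\qquad(\phi\in\cC_m).
\end{equation}
It is enough to consider large $m$.

\smallskip
\emph{The case $h\geq n$.} Take $e$ so large that $\det\cD$ is trivial on $1+p^e\bZ_p$. By \eqref{eq:stab}, $\mu(\chi x^j)=(\det\cD)(c_\chi)\mu_0(\chi x^j)$ for $\chi$ of large conductor $p^k$, and $|(\det\cD)(c_\chi)|_p=p^{k(h-\kappa)}$. By \eqref{eq:mu0} and Proposition~\ref{prop:norm}(ii), $\mu$ has norm at most $Cp^{kh}$ on $\cC_k^\circ$ for all $k$ greater than some $m_1$. Now $\cC_m=\cC_{m_1}\oplus\bigoplus_{m_1<k\leq m}\cC_k^\circ$, and $\cC_{m_1}$ is finite dimensional. So Proposition~\ref{prop:norm}(i) gives
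\[
|\mu(\phi)|_p\leq C'\max_{m_1\leq k\leq m}p^{kh+(m-k)n}\,\|\phi\|_m=C'p^{mh}\|\phi\|_m .
\]

\smallskip
\emph{The case $h<n$.} For each $\fp$, take $\sigma,\eta,\eta'$ from Proposition~\ref{prop:slope}. Make the choices of \S\ref{sec:setup} starting from a form whose components above $p$ are canonical lifts of nonzero vectors of the $\sigma$. By \eqref{eq:choice} and \eqref{eq:Basy}, each functional $\mathsf b$ is nonzero. Choose $u$ with $\mathsf b(u)\neq0$, and let $\Psi$ have the components $\cW_u$, formed with the lattice $J_0(\cO)$.

Put $\vartheta=\prod_\fp\vartheta_\fp$. For $\phi\in\cC_m$, the first assertion of Proposition~\ref{prop:growth} and the eigenvector property show that $\vartheta^{-k}\langle\cE(\phi),\Psi^{[k]}\rangle$ is independent of $k\geq2m+k_1$. The $\gamma$-factors do not depend on the monodromy operator, and are inductive up to a constant. So \eqref{eq:global} and Propositions~\ref{prop:eigen} and~\ref{prop:slope} give
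\[
\mu(\phi)\doteq\vartheta^{-2m-k_1}\langle\cE(\phi),\Psi^{[2m+k_1]}\rangle .
\]
Apply Proposition~\ref{prop:growth} to the translate of $\Psi$ by $\lambda(p^{k_1})$. We obtain
\[
|\mu(\phi)|_p\leq C\,|\vartheta^2p^{\kappa+4r}|_p^{-m}\,\|\phi\|_m .
\]
Finally, $\vartheta^2p^{4r}=\prod_\fp(\eta\eta')(p)^2$ equals $(\det\cD)(p)$ up to a root of unity. Hence $\val_p(\vartheta^2p^{\kappa+4r})=h$, which proves \eqref{eq:goal}.

\smallskip
\emph{Extension to a distribution.} The estimate \eqref{eq:goal} is \eqref{eq:order} for $i<n$. By the theorem of Amice--V\'elu and Vishik \cite[Th\'eor\`eme~II.3.2]{Col}, a functional on the locally polynomial functions of degree $<n'$ that satisfies \eqref{eq:order} for $i<n'$ extends uniquely to a distribution of order $h$, provided that $n'>h$. This completes the proof when $h<n$.

When $h\geq n$, we first extend $\mu$ to the degrees $i=n,\dots,\lfloor h\rfloor$ in turn. For $0<a<p^m$ prime to $p$, we must define $I(a,m)=\int_{a+p^m\bZ_p}(x-a)^id\mu$. Put $I(a,m)=0$ if $a\geq p^{m-1}$. Additivity then determines $I(a,m+1)$ from $I(a,m)$. Their difference is a combination of moments of degree $<i$, and has absolute value at most $Cp^hp^{m(h-i)}$. Since $i\leq h$, induction on $m$ gives $|I(a,m)|_p\leq Cp^hp^{m(h-i)}$. So \eqref{eq:order} holds in degree $i$, and the theorem just quoted, with $n'=\lfloor h\rfloor+1$, provides $\cL_\cD$.
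\end{proof}

\end{document}
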